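\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Odd characters and four-cycles]{Odd characters of tournaments and the minimum number of four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Linial and Morgenstern predicts the least density of directed four-cycles in a large tournament whose density of directed triangles is $d$. It is known for $d\geq 1/36$. We prove that the density of four-cycles is at least
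\[3\,d^{3/2}-o(1)\,.\]
This settles the conjecture at all the densities $d=1/(4k^2)$, where we also determine the extremal tournaments, and it settles the conjecture asymptotically as $d\to 0$. At the other densities below $1/36$ the conjecture remains open, with a gap of less than five percent. The proof splits the character that counts closed walks into its even and odd parts, bounds the odd part by means of a quadratic identity, and returns to the even part through a beta integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Let $T$ be a tournament on $n$ vertices with $c_3$ directed triangles and $c_4$ directed four-cycles. The densities
\begin{equation}\label{E:densities}
d(T):=c_3\Big/\binom{n}{3} \text{ \ and \ } e(T):=c_4\Big/\binom{n}{4}
\end{equation}
measure how far $T$ is from being transitive. The count of triangles was used for this purpose by Kendall and Babington Smith~\cite{KS}, who showed that $d(T)\leq 1/4+o(1)$. The relation between the two densities was studied by Linial and Morgenstern~\cite{LM}. For $0<d\leq 1/4$, let $f(d)$ be the least limit of $e(T)$ along a sequence of tournaments with $n\to\infty$ and $d(T)\to d$.

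The natural candidates for the minimum are the {\em random blow-ups} of transitive tournaments. One splits the vertices into linearly ordered parts, directs the arcs between different parts according to the order, and directs the arcs inside each part at random. Let $k:=\lfloor 1/(2\sqrt{d})\rfloor$, and let $a>r\geq 0$ be determined by
\begin{equation}\label{E:parts}
ka+r=1 \text{ \ and \ } ka^3+r^3=4d\,.
\end{equation}
With $k$ parts of relative size $a$ and one of relative size $r$, we find that $f(d)$ is at most
\begin{equation}\label{E:g}
g(d):=\frac{3}{8}\bigl(ka^4+r^4\bigr)\,.
\end{equation}
The conjecture of Linial and Morgenstern is that $f=g$. It is the counterpart for tournaments of the problem on the minimum density of triangles in graphs, which was solved by Razborov~\cite{Raz}. As in that problem, the predicted curve consists of infinitely many arcs. They meet at the points $d=1/(4k^2)$, where all parts have the same size.

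Linial and Morgenstern proved that $f(d)\geq 18d^2/(1+8d)$. Chan, Grzesik, Kr\'al' and Noel~\cite{CGKN} proved the conjecture for $d\geq 1/36$, that is, on the first two arcs, by studying the eigenvalues of the adjacency matrix. Ma and Tang~\cite{MT} carried their method over to longer cycles, for large $d$. As far as we know, the value of $f(d)$ has not been determined for any $d<1/36$. For small $d$ the lower bound just quoted has order $d^2$, whereas $g(d)$ has order $d^{3/2}$. Much more is known about the {\em maximum} number of cycles of a given length; see~\cite{GKLV}, and the recent work of Fang and Huang~\cite{FH} and of Divoux and Wang~\cite{DW}.

Our approach can be phrased in the language of combinatorial Hopf algebras. A {\em character} of a graded connected Hopf algebra is a morphism of algebras to the base field. Characters form a group under convolution. If $\varphi$ is a character, let $\bar\varphi$ be the character that equals $(-1)^j\varphi$ in degree $j$. One calls $\varphi$ {\em even} if $\bar\varphi=\varphi$ and {\em odd} if $\bar\varphi=\varphi^{-1}$. Aguiar, Bergeron and Sottile~\cite[Theorem 1.5]{ABS} showed that each character has a unique factorization $\varphi=\varphi_+\varphi_-$ with $\varphi_+$ even and $\varphi_-$ odd. Aguiar and Hsiao~\cite{AH} computed the two factors of the universal character of the quasi-symmetric functions, and found that their values are beta integrals at half-integers. They then used the oddness of the second factor as a source of quadratic identities.

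We use the same factorization for the character that counts closed walks in a tournament. Triangles belong to its odd part and four-cycles to its even part. The odd part is encoded by a real function $\theta$, the {\em phase}. Oddness leads to a quadratic identity at each vertex (Theorem~\ref{T:identity}), and this identity gives a sharp lower bound for $\theta$ in terms of the number of triangles (Theorem~\ref{T:phase}). A beta integral recovers the number of four-cycles from $\theta$ (Proposition~\ref{P:integral}). The outcome is summarized by three formulas:
\begin{equation}\tag{\ref{E:finite}}
n\,(64c_4+96c_3+n)^2\geq(24c_3+n)^3\,;
\end{equation}
\begin{equation}\tag{\ref{E:cusps}}
f\Bigl(\frac{1}{4k^2}\Bigr)=\frac{3}{8k^3}\,;
\end{equation}
\begin{equation}\tag{\ref{E:sandwich}}
\Bigl(1-\frac{2}{15k}\Bigr)g(d)\leq 3d^{3/2}\leq f(d)\leq g(d)\,.
\end{equation}
Inequality~\eqref{E:finite} holds for every tournament. Equation~\eqref{E:cusps} holds for every positive integer $k$. It is the conjecture at the endpoints of all the arcs, and for $k\geq 4$ it lies outside the range of~\cite{CGKN}. In~\eqref{E:sandwich}, $k$ is as in~\eqref{E:parts}, so $f(d)=3d^{3/2}+O(d^2)$. In Section~\ref{S:extremal} we show that at $d=1/(4k^2)$ the extremal tournaments are, up to $o(n^2)$ arcs, the blow-ups with $k$ quasi-random parts of equal size.

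We do not prove the conjecture in the interior of the arcs below $1/36$. There,~\eqref{E:sandwich} places $f(d)$ between $0.95\,g(d)$ and $g(d)$. Our bound stands to the conjecture as Goodman's bound~\cite{Goo} stands to Razborov's theorem.

Throughout, $i=\sqrt{-1}$, $\one$ is the column vector of ones, and $J=\one\one^t$.

\section{Even and odd parts of the cycle character}\label{S:evenodd}

We need to vary the weights of the vertices, so we work in a larger class. Fix a set $V$ with $n$ elements and a real matrix $M$, indexed by $V$, such that
\begin{equation}\label{E:M}
M_{xy}\geq 0 \text{ \ and \ } M_{xy}+M_{yx}=2 \quad\text{for all } x,y\in V\,.
\end{equation}
Thus $B:=M-J$ is skew-symmetric. A tournament with adjacency matrix $A$ corresponds to $M=2A+I$.

A {\em weight} is a vector $w\in[0,\infty)^V$. Let $W$ be the diagonal matrix with entries $w_x$, let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $MW$, and set
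\[p_j=p_j(w):=\tr(MW)^j=\sum_{m=1}^n\lambda_m^j\,.\]
This is the total weight of the closed walks of length $j$. In particular, $p_1=\sum_x w_x$. We also write $\tM:=W^{1/2}MW^{1/2}$ and $\tB:=W^{1/2}BW^{1/2}$. The matrices $\tM$ and $MW$ have the same characteristic polynomial.

The first assertion below goes back to Brauer and Gentry~\cite{BG}, and is basic to~\cite{CGKN}.

\begin{lemma}\label{L:halfplane}
Every eigenvalue $\lambda$ of $MW$ satisfies $\re\lambda\geq 0$. If $\re\lambda=0$, then $\abs{\lambda}$ is a singular value of $\tB$.
\end{lemma}
\begin{proof}
We have $\tM=\eta\eta^t+\tB$, where $\eta_x=\sqrt{w_x}$. Let $v$ be a unit eigenvector of $\tM$ for $\lambda$. Since $v^*\tB v$ is imaginary, $\re\lambda=\abs{\eta^tv}^2$. If this vanishes then $\tB v=\lambda v$, and $\tB$ is a normal matrix.
\end{proof}

Let $\Sym$ be the Hopf algebra of symmetric functions. The {\em cycle character} $\varphi$ of $(M,w)$ evaluates a symmetric function at $\lambda_1,\ldots,\lambda_n$. The power sums are primitive and generate $\Sym$ freely, so convolution adds the values of characters on the power sums. Hence $\varphi_+$ sends the $j$-th power sum to $p_j$ for even $j$ and to $0$ for odd $j$, and $\varphi_-$ does the opposite. On the complete symmetric functions $h_j$ we get
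\[\sum_{j\geq 0}\varphi_-^2(h_j)\,t^j=\exp\Bigl(2\sum_{j\text{ odd}}\frac{p_j}{j}\,t^j\Bigr)=\frac{\det(I+tMW)}{\det(I-tMW)}\,.\]
The square of the odd part counts open walks, by the following standard identity. Compare~\cite{IO}, and the expansion in odd power sums in~\cite{GS}.

\begin{lemma}\label{L:walks}
If $I-tMW$ is invertible, then
\begin{equation}\label{E:walks}
\frac{\det(I+tMW)}{\det(I-tMW)}=1+2t\,w^t(I-tMW)^{-1}\one\,.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{E:M}, $\det(I+tMW)=\det(I+tM^tW)=\det(I-tMW+2t\,\one w^t)$. Now use the formula for the determinant of a rank one perturbation.
\end{proof}

By Lemma~\ref{L:halfplane}, the numbers $1+i\lambda_m$ lie in the closed upper half-plane. On that half-plane we take arguments in $[0,\pi]$, and we agree that $\arg 0=0$. The {\em phase} of $w$ is
\begin{equation}\label{E:phase}
\theta(w):=\sum_{m=1}^n\arg(1+i\lambda_m)\,.
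\end{equation}
If $\abs{\lambda_m}<1$ for all $m$, expanding $\log(1+i\lambda_m)$ gives
\begin{equation}\label{E:series}
\theta(w)=p_1-\frac{p_3}{3}+\frac{p_5}{5}-\cdots\,.
\end{equation}
In this range $e^{i\theta}=\sum_j\varphi_-(h_j)\,i^j$, so the phase extends the odd part of $\varphi$ to large weights.

We say that $w$ is {\em regular} if neither of $\pm i$ is an eigenvalue of $MW$.

\begin{lemma}\label{L:phase}
The phase has the following properties.
\begin{itemize}
\item[(a)] It is lower semicontinuous.
\item[(b)] For each $w$, the function $\omega\mapsto\theta(\omega w)$ is non-decreasing on $[0,\infty)$.
\item[(c)] Near a regular weight, $\theta$ agrees with a smooth branch of $\arg\det(I+iMW)$.
\end{itemize}
\end{lemma}
\begin{proof}
The multiset of eigenvalues depends continuously on $w$. On the half-plane $\re\lambda\geq 0$, the function $\arg(1+i\lambda)$ is continuous except at $\lambda=i$, where it takes its least value. This gives (a) and (c). If $\re\lambda>0$, the derivative of $\arg(1+i\omega\lambda)$ with respect to $\omega$ is $\re\lambda/\abs{1+i\omega\lambda}^2$. If $\re\lambda=0$, this function either vanishes or jumps once, from $0$ to $\pi$. This gives (b).
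\end{proof}

Since the eigenvalues lie in a half-plane, the phase also determines the even part of $\varphi$. We only need this in degree four. The formula is of the same kind as Coulson's integral for the energy of a graph~\cite{Cou}.

\begin{proposition}\label{P:integral}
For any weight $w$,
\begin{equation}\label{E:integral}
p_4=\frac{8}{\pi}\int_0^\infty\Bigl(\theta(\omega w)-p_1\omega+\frac{p_3\omega^3}{3}\Bigr)\frac{d\omega}{\omega^5}\,.
\end{equation}
\end{proposition}
\begin{proof}
We first show that for $\re\lambda>0$,
\begin{equation}\label{E:beta}
\int_0^\infty\Bigl(\arctan(\omega\lambda)-\omega\lambda+\frac{\omega^3\lambda^3}{3}\Bigr)\frac{d\omega}{\omega^5}=\frac{\pi}{8}\,\lambda^4\,,
\end{equation}
with the principal branch of the arctangent. For $\lambda=1$, integration by parts turns the left-hand side into
\[\frac{1}{4}\int_0^\infty\frac{d\omega}{1+\omega^2}=\frac{1}{8}\int_0^1\frac{du}{\sqrt{u(1-u)}}=\frac{\pi}{8}\,.\]
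The case $\lambda>0$ follows by scaling. The integrand is bounded near $0$ and is $O(\omega^{-2})$ at infinity, locally uniformly in $\lambda$. Hence both sides of~\eqref{E:beta} are holomorphic for $\re\lambda>0$, and they agree there.

For $\re\lambda\geq 0$, let $\alpha(\lambda):=\frac{1}{2}\bigl(\arg(1+i\lambda)+\arg(1+i\bar\lambda)\bigr)$. If $\re\lambda>0$ this is the real part of $\arctan\lambda$, so~\eqref{E:beta} gives
\begin{equation}\label{E:beta-real}
\int_0^\infty\Bigl(\alpha(\omega\lambda)-\omega\re\lambda+\frac{\omega^3\re\lambda^3}{3}\Bigr)\frac{d\omega}{\omega^5}=\frac{\pi}{8}\re\lambda^4\,.
\end{equation}
If $\lambda$ is imaginary, then $\re\lambda=\re\lambda^3=0$, and $\alpha(\omega\lambda)$ equals $\pi/2$ when $\omega\abs{\lambda}>1$ and $0$ otherwise. The integral is then $\pi\abs{\lambda}^4/8$, so~\eqref{E:beta-real} still holds.

The spectrum of $MW$ is closed under conjugation, so $\theta(\omega w)=\sum_m\alpha(\omega\lambda_m)$. Summing~\eqref{E:beta-real} over the spectrum gives~\eqref{E:integral}.
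\end{proof}

\section{A quadratic identity for the odd part}\label{S:identity}

For $x,y,z\in V$, not necessarily distinct, define
\[\kappa_{xyz}:=\frac{1}{2}\bigl(M_{xy}M_{yz}M_{zx}+M_{yx}M_{zy}M_{xz}\bigr) \text{ \ and \ }
\tau_x:=\sum_{y,z}\kappa_{xyz}\,w_yw_z\,.\]
The array $\kappa$ is symmetric in its three indices. For three distinct vertices of a tournament, it equals $4$ if they form a directed triangle and $0$ if not. We have
\begin{equation}\label{E:tau}
p_3=\sum_x w_x\tau_x \text{ \ and \ } \frac{\partial p_3}{\partial w_x}=3\tau_x\,.
\end{equation}

\begin{lemma}\label{L:kappa}
For all $x,y,z\in V$ we have $0\leq\kappa_{xyz}\leq 4$ and
\begin{equation}\label{E:kappa}
\kappa_{xyz}=4-M_{xy}M_{xz}-M_{yx}M_{yz}-M_{zx}M_{zy}\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $m_1=M_{xy}$, $m_2=M_{yz}$ and $m_3=M_{zx}$. By~\eqref{E:M}, both sides of~\eqref{E:kappa} equal $4-2(m_1+m_2+m_3)+m_1m_2+m_2m_3+m_3m_1$. The lower bound follows from the definition and the upper bound from~\eqref{E:kappa}.
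\end{proof}

In the rest of this section $w$ is a regular weight and
\[u:=(I-iMW)^{-1}\one\,.\]
The next lemma is a finite form of the time delay formula of scattering theory~\cite{Smi}.

\begin{lemma}\label{L:gradient}
For each $x\in V$,
\[\frac{\partial\theta}{\partial w_x}=\abs{u_x}^2\,.\]
\end{lemma}
\begin{proof}
Let $C:=I-iMW$. By Lemma~\ref{L:phase}(c), $\theta$ is locally a branch of $-\arg\det C$. Since $\partial\log\det C/\partial w_x=-i(C^{-1}M)_{xx}$, the derivative in question is $\re(C^{-1}M)_{xx}$. Now $MC^*+CM^t=M+M^t=2J$, so
\[C^{-1}M+(C^{-1}M)^*=C^{-1}(MC^*+CM^t)(C^*)^{-1}=2uu^*\,.\qedhere\]
\end{proof}

\begin{theorem}\label{T:identity}
For each $x\in V$,
\begin{equation}\label{E:identity}
\abs{u_x}^2+\sum_{y,z}\kappa_{xyz}\,w_yw_z\,u_y\bar u_z=1\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $\gamma:=Wu$ and $\Gamma:=\sum_y\gamma_y$. At $t=i$, equation~\eqref{E:walks} expresses $1+2i\Gamma$ as a quotient of two conjugate numbers. Hence $\abs{1+2i\Gamma}=1$; this is the relation $\bar\varphi_-=\varphi_-^{-1}$ on the imaginary axis. It may be written as
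\begin{equation}\label{E:odd}
\abs{\Gamma}^2=\im\Gamma\,.
\end{equation}

By the definition of $u$, we have $(M\gamma)_y=-i(u_y-1)$ for all $y$. Multiply~\eqref{E:kappa} by $\gamma_y\bar\gamma_z$ and sum over $y$ and $z$. The last two terms give conjugate sums, so
\begin{equation}\label{E:expand}
\sum_{y,z}\kappa_{xyz}\,\gamma_y\bar\gamma_z=4\abs{\Gamma}^2-\abs{u_x-1}^2-2\sum_y M_{yx}\re\Bigl(\gamma_y\overline{(M\gamma)_y}\Bigr)\,.
\end{equation}
Since $\gamma_y\bar u_y$ is real,
\[\re\Bigl(\gamma_y\overline{(M\gamma)_y}\Bigr)=\re\bigl(i\gamma_y(\bar u_y-1)\bigr)=\im\gamma_y\,.\]
By~\eqref{E:M}, $\sum_yM_{yx}\gamma_y=2\Gamma-(M\gamma)_x$. The imaginary part of this number is $2\im\Gamma+\re(u_x-1)$. The right-hand side of~\eqref{E:expand} is therefore
\[4\abs{\Gamma}^2-4\im\Gamma-\abs{u_x-1}^2-2\re(u_x-1)\,,\]
which equals $1-\abs{u_x}^2$ by~\eqref{E:odd}.
\end{proof}

\begin{corollary}\label{C:summed}
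We have
\begin{equation}\label{E:summed}
\sum_x w_x(1+\tau_x)\frac{\partial\theta}{\partial w_x}=p_1+\frac{1}{2}\sum_{x,y,z}\kappa_{xyz}\,w_xw_yw_z\,\abs{u_y-u_z}^2\,.
\end{equation}
In particular, the left-hand side is at least $p_1$.
\end{corollary}
\begin{proof}
Multiply~\eqref{E:identity} by $w_x$, sum over $x$, and take real parts. Substitute $2\re(u_y\bar u_z)=\abs{u_y}^2+\abs{u_z}^2-\abs{u_y-u_z}^2$. The symmetry of $\kappa$ and Lemma~\ref{L:gradient} then give~\eqref{E:summed}.
\end{proof}

\section{A lower bound for the odd part}\label{S:bound}

For $w\neq 0$, let
\[\rho:=\sqrt{p_3/p_1} \text{ \ and \ } F(w):=\frac{p_1}{\rho}\arctan\rho\,.\]
Here $\rho>0$, because $M$ is non-negative and has ones on the diagonal. The function $F$ is smooth at each non-zero weight, and $0\leq F\leq p_1$. It is therefore continuous if we set $F(0):=0$.

If $M$ comes from a transitive tournament on $k$ vertices and all weights equal $\rho$, then $\theta=k\arctan\rho=F$. We show that $\theta$ is never smaller than $F$. To this end, we compare their derivatives along the vector field
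\[v_x:=w_x(1+\tau_x)\,,\]
which appears in Corollary~\ref{C:summed}.

\begin{lemma}\label{L:flow}
At every regular weight $w\neq 0$ we have $\partial_vF\leq p_1\leq\partial_v\theta$.
\end{lemma}
\begin{proof}
The second inequality is Corollary~\ref{C:summed}. For the first, let $s:=\rho^2$ and write
\[F=p_1\,\phi(s)\,,\qquad \phi(s):=\frac{\arctan\sqrt{s}}{\sqrt{s}}=\int_0^1\frac{dt}{1+st^2}\,.\]
Then $\phi'<0$. Differentiating $\rho\,\phi(\rho^2)=\arctan\rho$ gives $\phi+2s\phi'=1/(1+s)$. By~\eqref{E:tau} and the Cauchy--Schwarz inequality,
\[\partial_vp_1=p_1(1+s) \text{ \ and \ } \partial_vp_3=3\sum_xw_x(\tau_x+\tau_x^2)\geq 3p_1s(1+s)\,.\]
It follows that
\[\partial_vF=\phi\,\partial_vp_1+\phi'\,(\partial_vp_3-s\,\partial_vp_1)\leq p_1(1+s)(\phi+2s\phi')=p_1\,.\qedhere\]
\end{proof}

We would like to follow this vector field back to the zero weight. The phase may jump at weights that are not regular, so we use a minimization argument with a penalty term instead. Let $\sigma_1(w)\geq\cdots\geq\sigma_n(w)$ be the singular values of $\tB$, and define
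\[\Pi(w):=\sum_{m=1}^n\Bigl(1+\sqrt[3]{\sigma_m(w)-1}\Bigr)\,,\]
using the real cube root.

\begin{lemma}\label{L:penalty}
The function $\Pi$ is continuous, vanishes at $0$, and is non-decreasing in each $w_x$. If $\sigma_m(w)=1$ for some $m$, then
\[\Pi\bigl((1-t)w\bigr)\leq\Pi(w)-t^{1/3}\quad\text{for } 0\leq t\leq 1\,.\]
If $\sigma_m(w)\neq 1$ for all $m$, then $w$ is regular.
\end{lemma}
\begin{proof}
Continuity and the value at $0$ are clear. Lowering the weights replaces $\tB$ by $D\tB D$, with $D$ diagonal and $0\leq D\leq I$. This does not increase any singular value. The displayed inequality holds because each $\sigma_m$ is homogeneous of degree one. The last assertion follows from Lemma~\ref{L:halfplane}.
\end{proof}

\begin{theorem}\label{T:phase}
For any matrix $M$ satisfying~\eqref{E:M} and any weight $w$,
\begin{equation}\label{E:phasebound}
\theta(w)\geq F(w)\,.
\end{equation}
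\end{theorem}
\begin{proof}
Fix $\varepsilon>0$ and consider the function
\[\Psi:=\theta-F+\varepsilon(p_1+\Pi)\]
on the box formed by the weights $w'$ with $w'_x\leq w_x$ for all $x$. By Lemma~\ref{L:phase}(a), $\Psi$ is lower semicontinuous, so it attains its minimum at some point $w^*$ of the box. We claim that $w^*=0$. Suppose not.

\begin{case}
Suppose that $\sigma_m(w^*)=1$ for some $m$. Replace $w^*$ by $(1-t)w^*$, with $t>0$ small. By Lemma~\ref{L:phase}(b), $\theta$ does not increase. The functions $F$ and $p_1$ change by $O(t)$, while $\Pi$ decreases by at least $t^{1/3}$. Hence $\Psi$ decreases, a contradiction.
\end{case}

\begin{case}
Suppose that $\sigma_m(w^*)\neq 1$ for all $m$, so that $w^*$ is regular. Replace $w^*$ by $w^*-tv$, where $v$ is evaluated at $w^*$ and $t>0$ is small. The new point lies in the box, because $v_x$ is a positive multiple of $w^*_x$ for each $x$. By Lemma~\ref{L:flow}, $\theta-F$ increases by at most $o(t)$. The function $\Pi$ does not increase, and $p_1$ decreases by at least $t\,p_1(w^*)$. Again $\Psi$ decreases, a contradiction.
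\end{case}

Thus $\Psi(w)\geq\Psi(0)=0$. Letting $\varepsilon\to 0$ gives~\eqref{E:phasebound}.
\end{proof}

\section{Application: The minimum number of four-cycles}\label{S:fourcycles}

We now pass from the odd part to the even part.

\begin{theorem}\label{T:main}
For any matrix $M$ satisfying~\eqref{E:M} and any weight $w\neq 0$,
\begin{equation}\label{E:defect}
p_4-\frac{p_3^{3/2}}{p_1^{1/2}}=\frac{8}{\pi}\int_0^\infty\bigl(\theta(\omega w)-F(\omega w)\bigr)\frac{d\omega}{\omega^5}\geq 0\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $\rho$ be the value at $w$. Then $F(\omega w)=(p_1/\rho)\arctan(\omega\rho)$ and $p_3=p_1\rho^2$. Take $\lambda=\rho$ in~\eqref{E:beta} and multiply by $8p_1/(\pi\rho)$ to get
\[\frac{8}{\pi}\int_0^\infty\Bigl(F(\omega w)-p_1\omega+\frac{p_3\omega^3}{3}\Bigr)\frac{d\omega}{\omega^5}=p_1\rho^3=\frac{p_3^{3/2}}{p_1^{1/2}}\,.\]
Subtracting this from~\eqref{E:integral} gives the equality. The integrand in~\eqref{E:defect} is non-negative by Theorem~\ref{T:phase}.
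\end{proof}

\begin{corollary}\label{C:finite}
For any tournament $T$ on $n$ vertices,
\begin{equation}\label{E:finite}
n\,(64c_4+96c_3+n)^2\geq(24c_3+n)^3\,.
\end{equation}
Consequently, $e(T)\geq 3\,d(T)^{3/2}-O(1/n)$.
\end{corollary}
\begin{proof}
Take $M=2A+I$ and $w_x=1/n$ for all $x$. We have $\tr A=\tr A^2=0$, $\tr A^3=3c_3$ and $\tr A^4=4c_4$. Hence $p_1=1$,
\begin{equation}\label{E:translate}
\begin{split}
p_3&=\frac{24c_3+n}{n^3}=4d(T)+O(1/n)\,,\\
p_4&=\frac{64c_4+96c_3+n}{n^4}=\frac{8}{3}\,e(T)+O(1/n)\,.
\end{split}
\end{equation}
Both assertions now follow from $p_4\geq p_3^{3/2}$.
\end{proof}

\begin{corollary}\label{C:conjecture}
For every positive integer $k$,
\begin{equation}\label{E:cusps}
f\Bigl(\frac{1}{4k^2}\Bigr)=\frac{3}{8k^3}\,,
\end{equation}
as conjectured by Linial and Morgenstern. For any $0<d\leq 1/4$, with $k=\lfloor 1/(2\sqrt{d})\rfloor$,
\begin{equation}\label{E:sandwich}
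\Bigl(1-\frac{2}{15k}\Bigr)g(d)\leq 3d^{3/2}\leq f(d)\leq g(d)\,.
\end{equation}
\end{corollary}
\begin{proof}
Corollary~\ref{C:finite} gives $f(d)\geq 3d^{3/2}$, and the random blow-ups give $f(d)\leq g(d)$. If $d=1/(4k^2)$, then $a=1/k$ and $r=0$ in~\eqref{E:parts}, and both bounds equal $3/(8k^3)$.

For the first inequality in~\eqref{E:sandwich}, let $q_j:=ka^j+r^j$. Then $q_1=1$, $g(d)=\frac{3}{8}q_4$ and $3d^{3/2}=\frac{3}{8}q_3^{3/2}$. The convex function $s^{3/2}$ lies above its tangent at $s=a^2$, so
\[q_4-q_3^{3/2}\leq q_4-\frac{3}{2}\,a\,q_3+\frac{1}{2}\,a^3q_1=r(a-r)^2\Bigl(r+\frac{a}{2}\Bigr)\,.\]
The maximum of $t(1-t)^2(t+1/2)$ on $[0,1]$ is attained at $t=(1+\sqrt{33})/16$, and it is less than $2/15$. Hence
\[q_4-q_3^{3/2}\leq\frac{2}{15}\,a^4\leq\frac{2}{15k}\,q_4\,.\qedhere\]
\end{proof}

\begin{remark}\label{R:holder}
If all the $\lambda_m$ are real, then $p_1p_4^2\geq p_3^3$ is H\"older's inequality. For complex eigenvalues it does not follow from Lemma~\ref{L:halfplane} alone. The signs of the entries of $M$ enter through the inequality $\kappa\geq 0$ in Corollary~\ref{C:summed}.
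\end{remark}

\begin{remark}\label{R:integrality}
In the definition of $F$, the ratio $p_1/\rho$ plays the role of the number of parts, and the proof treats it as a real parameter. The arcs of $g$ arise because the number of parts is an integer. This is why our argument does not reach the conjectured value between consecutive points $1/(4k^2)$.
\end{remark}

\section{Application: The extremal tournaments}\label{S:extremal}

We now examine when Theorem~\ref{T:main} is nearly an equality. The {\em balance} of a vertex $x$ is
\[b_x:=\sum_yB_{xy}w_y\,.\]
Write $\tM=\eta\eta^t+\tB$ as in the proof of Lemma~\ref{L:halfplane}. We have $\eta^t\tB^j\eta=0$ for odd $j$, and $\eta^t\tB^2\eta=-\sum_xw_xb_x^2$. Expanding the traces gives
\begin{equation}\label{E:traces}
p_3=p_1^3-3\sum_xw_xb_x^2 \text{ \ and \ } p_4=p_1^4-4p_1\sum_xw_xb_x^2+\tr\tB^4\,.
\end{equation}
When $p_1=1$, we define
\[E_1:=\sum_xw_x(\tau_x-p_3)^2 \text{ \ and \ } E_2:=\sum_{x,y,z}\kappa_{xyz}\,w_xw_yw_z\,(b_y-b_z)^2\,.\]

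\begin{lemma}\label{L:stability}
There is an absolute constant $K$ such that, whenever $p_1=1$ and $0<\varepsilon\leq 1/4$,
\[E_1+\frac{E_2}{2}\leq K\Bigl(\frac{p_4-p_3^{3/2}}{\varepsilon}+\varepsilon^2\Bigr)\,.\]
\end{lemma}
\begin{proof}
Consider the weight $\omega w$ for small $\omega>0$. The corresponding vector $u$ satisfies $u_x=1+i\omega(1+b_x)+O(\omega^2)$. By~\eqref{E:identity}, $\abs{u_x}^2=1-\omega^2\tau_x+O(\omega^3)$, where $\tau_x$ refers to $w$. By Lemma~\ref{L:gradient} and~\eqref{E:series},
\[\sum_xw_x\abs{u_x}^2=\frac{d}{d\omega}\theta(\omega w)=1-p_3\omega^2+p_5\omega^4-\cdots\,.\]
Apply~\eqref{E:summed} to $\omega w$, divide by $\omega$, and compare the coefficients of $\omega^4$. We get $p_5-\sum_xw_x\tau_x^2=E_2/2$, that is,
\[p_5-p_3^2=E_1+\frac{E_2}{2}\,.\]

The entries of $M$ lie in $[0,2]$, so $\abs{\lambda_m}\leq 2$ and $0\leq p_j\leq 2^j$. Hence, for $\omega\leq 1/4$, the power series of $\theta$ and $F$ give
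\[\theta(\omega w)-F(\omega w)=\frac{p_5-p_3^2}{5}\,\omega^5+O(\omega^7)\,,\]
with an absolute implied constant. The integrand in~\eqref{E:defect} is non-negative, so we may restrict the integral to $[0,\varepsilon]$. This gives
\[p_4-p_3^{3/2}\geq\frac{8\varepsilon}{5\pi}\,(p_5-p_3^2)-O(\varepsilon^3)\,,\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{L:backarcs}
If $p_1=1$, then
\[\sum_{x,y\,:\,b_x>b_y}w_xw_y\,M_{yx}\,(b_x-b_y)^3\leq E_2\,.\]
\end{lemma}
\begin{proof}
Substituting $M=J+B$ gives $(MWM)_{xy}-(MWM)_{yx}=2(b_x-b_y)$. Since $M$ is non-negative,
\[\sum_z\kappa_{xyz}w_z\geq\frac{1}{2}M_{yx}(MWM)_{xy}\geq M_{yx}(b_x-b_y)\,.\]
Multiply by $w_xw_y(b_x-b_y)^2$ and sum over the pairs with $b_x>b_y$.
\end{proof}

A sequence of tournaments is {\em quasi-random} if $\tr(A-A^t)^4=o(n^4)$. This is one of the equivalent conditions of Chung and Graham~\cite{CG}.

\begin{theorem}\label{T:extremal}
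Let $d>0$, and consider a sequence of tournaments with $n\to\infty$ and $d(T)\to d$. Then $e(T)\to 3d^{3/2}$ if and only if $d=1/(4k^2)$ for a positive integer $k$ and the vertex set has a partition $V_1,\ldots,V_k$ such that
\begin{itemize}
\item[(a)] $\abs{V_j}=n/k+o(n)$ for each $j$,
\item[(b)] only $o(n^2)$ arcs go from $V_j$ to $V_l$ with $j<l$,
\item[(c)] the tournament induced on each $V_j$ is quasi-random.
\end{itemize}
\end{theorem}
\begin{proof}
Take $M=2A+I$ and $w_x=1/n$, and write $w(U):=\abs{U}/n$ for $U\subseteq V$. Let $\rho:=2\sqrt{d}$. By~\eqref{E:translate}, $p_3\to\rho^2$, and the condition on $e(T)$ says that $p_4\to\rho^3$.

Reversing $o(n^2)$ arcs changes $p_3$ and $p_4$ by $o(1)$. It also changes the bounded functions $b_x$ and $\tau_x$ by $o(1)$ in mean square. Moreover, if there are no arcs as in (b), then $M$ is block triangular. In that case each $p_j$ is the sum of its values on the parts, and $\kappa_{xyz}=0$ unless $x$, $y$, $z$ lie in the same part.

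Suppose that (a), (b) and (c) hold, with $\rho=1/k$. We may assume that $M$ is block triangular. On each part $\tr\tB^4\to 0$, so the norm of $\tB$ and the sum $\sum w_xb_x^2$, both computed inside the part, tend to $0$. By~\eqref{E:traces}, $p_4\to k\cdot k^{-4}=\rho^3$.

Conversely, suppose that $p_4\to\rho^3$. By Lemma~\ref{L:stability}, $E_1\to 0$ and $E_2\to 0$. It suffices to show that every subsequence has a further subsequence with the required structure. We may therefore assume that the distribution of the balance of a random vertex converges weakly to a probability measure $\nu$ on $[-1,1]$.

We first show that $\nu$ has finite support. Let $\beta$ be a point of the support and let $\varepsilon>0$. Define
\[U:=\{x:\abs{b_x-\beta}<\varepsilon\} \text{ \ and \ } U':=\{x:\abs{b_x-\beta}\leq 2\varepsilon\}\,.\]
In the sum $\sum_{x\in U}w_x\tau_x$, the triples $(x,y,z)$ with $y\notin U'$ or $z\notin U'$ contribute at most $2E_2/\varepsilon^2$. Since $E_1\to 0$ and $\kappa\leq 4$,
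\[\rho^2\,w(U)=\sum_{x\in U}w_x\tau_x+o(1)\leq 4\,w(U)\,w(U')^2+o(1)\,.\]
We have $\liminf w(U)>0$, so $\nu$ gives mass at least $\rho/2$ to $[\beta-2\varepsilon,\beta+2\varepsilon]$. Letting $\varepsilon\to 0$, we see that $\beta$ is an atom of mass at least $\rho/2$. Thus $\nu$ consists of finitely many atoms $\beta_1<\cdots<\beta_k$, with masses $a_1,\ldots,a_k$.

Let $V_j$ consist of the vertices whose balance is closest to $\beta_j$, with ties broken arbitrarily. Then
\begin{equation}\label{E:cluster}
w(V_j)\to a_j \text{ \ and \ } \sum_{x\in V_j}w_x(b_x-\beta_j)^2\to 0\,.
\end{equation}
After discarding $o(n)$ vertices, the balances in different parts differ by at least a positive constant. Lemma~\ref{L:backarcs} now gives (b). Reverse the arcs counted in (b), so that $M$ becomes block triangular. This preserves~\eqref{E:cluster}, the limits of $p_3$ and $p_4$, and the fact that $E_1\to 0$.

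For $x\in V_j$, let $b'_x$ be the balance of $x$ inside $V_j$. On $V_j$, the function $b'$ has mean zero and differs from $b$ by a constant. Hence $\sum_{x\in V_j}w_x(b'_x)^2\to 0$ by~\eqref{E:cluster}. By~\eqref{E:traces}, the value of $p_3$ on $V_j$ tends to $a_j^3$. This value is also $\sum_{x\in V_j}w_x\tau_x$, which tends to $a_j\rho^2$. Therefore $a_j=\rho$ for all $j$. This proves (a), and it shows that $\rho=1/k$.

Finally, let $\tB_j$ be the block of $\tB$ indexed by $V_j$. By~\eqref{E:traces},
\[p_4=k\rho^4+\sum_{j=1}^k\tr\tB_j^4+o(1)\,.\]
The traces are non-negative and $p_4\to\rho^3=k\rho^4$. Hence each trace tends to $0$, which is (c).
\end{proof}

\begin{corollary}\label{C:strict}
For $0<d\leq 1/4$, we have $f(d)=3d^{3/2}$ if and only if $d=1/(4k^2)$ for a positive integer $k$.
\end{corollary}
\begin{proof}
One direction is~\eqref{E:cusps}. For the other, apply Theorem~\ref{T:extremal} to a sequence that attains $f(d)$.
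\end{proof}

\section*{Appendix. The inequality in other normalizations}

The homomorphism densities of the two cycles in $T$ are $t(C_3)=3c_3/n^3$ and $t(C_4)=4c_4/n^4$. In these terms, which are those of~\cite{CGKN}, Corollary~\ref{C:finite} reads
\begin{equation}
t(C_4)\geq\sqrt{2}\;t(C_3)^{3/2}-O(1/n)\,.
\end{equation}
It is asymptotically sharp when $t(C_3)$ tends to $1/(8k^2)$.

A set of four vertices contains $0$, $1$ or $2$ directed triangles. It is transitive in the first case. It contains one directed four-cycle in the last case, and none in the other two. Let $e_0(T)$ and $e_1(T)$ be the proportions of sets of the first two kinds. Then $e_0+e_1+e=1$ and $e_1+2e=4d$. Hence
\begin{align}
e_0(T)&\geq 1-4\,d(T)+3\,d(T)^{3/2}-O(1/n)\,,\\
e_1(T)&\leq 4\,d(T)-6\,d(T)^{3/2}+O(1/n)\,.
\end{align}
The first of these bounds the number of transitive quadruples from below, given the number of transitive triples. Both have the extremal tournaments described in Theorem~\ref{T:extremal}.

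\end{document}
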